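\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Agot{\mathfrak A}
\newcommand\Mgot{\mathfrak M}
\newcommand\Ngot{\mathfrak N}
\newcommand\hgot{\mathfrak h}
\newcommand\so{\mathfrak{so}}
\newcommand\Oscr{\mathscr O}
\newcommand\Cscr{\mathscr C}
\newcommand\Xscr{\mathscr X}
\newcommand\Pcal{\mathcal P}
\newcommand\Bcal{\mathcal B}
\newcommand\Ical{\mathcal I}
\newcommand\e{\mathbf e}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\title[Deformation retractions of spaces of minimal surfaces]{Deformation retractions of spaces of minimal surfaces in $\R^n$ and null curves in $\C^n$}
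\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann surface, minimal surface, null curve, proper immersion, h-principle, deformation retract}
\subjclass[2020]{Primary 53A10. Secondary 30F99, 32E30, 32H02, 55P10}

\begin{document}

\begin{abstract}
Let $M$ be an open Riemann surface and $n\ge3$. Forstneri\v c and L\'arusson proved that the real parts of nonflat null curves $M\to\C^n$ have the weak homotopy type of the space of nonflat conformal minimal immersions $M\to\R^n$, and they left open the case when flat immersions are included. We prove that the real parts of null curves form a strong deformation retract of the space of \emph{all} conformal minimal immersions, whatever the topology of $M$ (Theorem \ref{th:main}). We also show that proper immersions are homotopy dense in both spaces (Theorem \ref{th:dense}), which solves a problem of Vrhovnik. All these spaces are homotopy equivalent to the space of continuous maps from $M$ to the punctured null quadric (Theorem \ref{th:type} and Corollary \ref{cor:all}).
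\end{abstract}

\maketitle

\section{Introduction}

The homotopy theory of spaces of minimal surfaces has been developed under two restrictions. The surfaces are taken to be nonflat, and homotopy equivalences, as opposed to weak ones, are obtained only for sources of finite topological type. We remove both restrictions, and we show that the homotopy type does not change when the surfaces are required to be proper.

Throughout, $M$ is a connected open Riemann surface, $\theta$ is a holomorphic $1$-form on $M$ without zeros, and $n\ge3$. Let
\[
 \Agot_*=\{z\in\C^n\setminus\{0\}: z_1^2+\dots+z_n^2=0\}.
\]
A smooth map $u\colon M\to\R^n$ is a \emph{conformal minimal immersion} when $f=2\partial u/\theta$ is a holomorphic map into $\Agot_*$. A holomorphic map $F\colon M\to\C^n$ is a \emph{null curve} when $f=dF/\theta$ has values in $\Agot_*$. In either case the immersion, and also $f$, is called \emph{flat} if $f(M)$ spans a complex line and \emph{full} if $f(M)$ spans $\C^n$. We write $\Mgot(M,\R^n)$ and $\Ngot(M,\C^n)$ for the two spaces of immersions, with the compact-open topology, and add a subscript $*$ for the nonflat ones. The space $\Re\Ngot(M,\C^n)$ of real parts of null curves consists of those $u\in\Mgot(M,\R^n)$ whose \emph{flux}, the class of $\Im(2\partial u)$ in $H^1(M;\R^n)$, is zero.

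Our main result is the following.

\begin{theorem}\label{th:main}
For every $M$ and every $n\ge3$, the space $\Re\Ngot(M,\C^n)$ is a strong deformation retract of $\Mgot(M,\R^n)$. The deformation $H_t$, $t\in[0,1]$, can be chosen so that $H_t(u)$ is full and proper whenever $t>0$ and $u\notin\Re\Ngot(M,\C^n)$.
\end{theorem}

Thus all conformal minimal immersions can be deformed simultaneously and continuously to real parts of null curves, without moving those that are already of this kind. The theorem is a special case of Theorem \ref{th:PHP}, which includes approximation.

Alarc\'on and Forstneri\v c \cite{AF18} showed how to deform a single minimal surface to the real part of a null curve. Forstneri\v c and L\'arusson proved that $\Re\Ngot_*(M,\C^n)\hookrightarrow\Mgot_*(M,\R^n)$ is a weak homotopy equivalence \cite[Theorem 1.1]{FL}, and the inclusion of a strong deformation retract if $M$ has finite topological type \cite[Corollary 6.2]{FL}. They raised the question whether the weak equivalence persists when flat immersions, which are critical points of the period map, are admitted. Alarc\'on, Forstneri\v c and L\'opez \cite[Theorem 7.1]{AFL} showed that admitting them does not change the set of path components of the space of minimal immersions. The question itself is recorded as open in \cite{V}. Theorem \ref{th:main} answers it. For $M$ of infinite topological type, the existence of a deformation retraction is new even for nonflat immersions, and the method of absolute neighborhood retracts used in \cite{FL} cannot give it (Remark \ref{rem:CW}).

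A subset $A$ of a space $X$ is \emph{homotopy dense} if there is a homotopy $h_t\colon X\to X$ with $h_0=\mathrm{id}$ and $h_t(X)\subset A$ for all $t>0$. The inclusion in $X$ of any subspace containing $A$ is then a homotopy equivalence.

\begin{theorem}\label{th:dense}
The proper full immersions are homotopy dense in each of the spaces $\Mgot(M,\R^n)$, $\Re\Ngot(M,\C^n)$ and $\Ngot(M,\C^n)$.
\end{theorem}

Alarc\'on and L\'arusson \cite{AL} proved that the inclusion of the \emph{complete} nonflat immersions in $\Mgot_*(M,\R^n)$ is a weak homotopy equivalence. Vrhovnik \cite{V} proved that the inclusion of the proper ones is surjective on path components, and asked whether it is injective on path components and whether it is a weak homotopy equivalence \cite[Problem 1.5]{V}. By Theorem \ref{th:dense}, it is a homotopy equivalence. Recently, Alarc\'on and Forstneri\v c \cite{AF26} constructed compact families of proper minimal surfaces in $\R^3$ with varying complex structure, and asked for an approximation theorem and an h-principle for such families. Theorem \ref{th:flux} provides both when the complex structure is fixed.

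\begin{theorem}\label{th:type}
The maps $\Mgot(M,\R^n)\to\Cscr(M,\Agot_*)$ and $\Ngot(M,\C^n)\to\Cscr(M,\Agot_*)$ into the space of continuous maps, given by $u\mapsto2\partial u/\theta$ and $F\mapsto dF/\theta$, are homotopy equivalences.
\end{theorem}

The three theorems have the following immediate consequence.

\begin{corollary}\label{cor:all}
Let $\mathfrak S\subset\Mgot(M,\R^n)$ contain all proper full immersions; for instance, $\mathfrak S$ may be the space of nonflat, full, complete, or proper immersions. Then $\mathfrak S\cap\Re\Ngot(M,\C^n)$ is a strong deformation retract of $\mathfrak S$, and the maps $\mathfrak S\hookrightarrow\Mgot(M,\R^n)\to\Cscr(M,\Agot_*)$ are homotopy equivalences.
\end{corollary}

The proofs rest on an h-principle for periods in which the parameter space is any metrizable space and one linear component of the map is kept fixed (Theorem \ref{th:periods}). It combines the period dominating sprays of \cite{AF14} with Gromov's convex integration \cite{G}, as is done in \cite{FL}. Our deformations have the form $f\mapsto e^hf$ with $h$ a matrix function, so that the conditions to be met are convex in $h$. They generalize the parametric L\'opez--Ros deformations of \cite{AL}. Fixing a real coordinate gives properness by the scheme of Alarc\'on and L\'opez \cite{ALo}. Fixing a \emph{null} coordinate deals with flat immersions: the other coordinates can then be scaled down without creating periods, and this makes the deformation continuous at flat maps.

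One feature of the nonflat theory is not recovered. In the approximation theorem for families with flat members, we do not show that the flux remains zero on the set of approximation at intermediate times (compare Theorems \ref{th:PHP} and \ref{th:flux}). We also do not treat varying complex structures.

\section{Preliminaries}

We write $z\cdot w=\sum z_jw_j$ and take orthogonal complements with respect to this bilinear form. The standard basis is $\e_1,\dots,\e_n$, and $\so=\so(n,\C)$. For $a,b\in\C^n$, define $a\wedge b\in\so$ by $(a\wedge b)z=(b\cdot z)a-(a\cdot z)b$.

Let $\Xscr=\Oscr(M,\Agot_*)$. The periods of $f\theta$ define $\Pcal(f)\in\mathrm{Hom}(H_1(M;\Z),\C^n)$; spaces of homomorphisms carry the topology of pointwise convergence. Put
\[
 \Xscr_\R=\{f\in\Xscr:\Re\Pcal(f)=0\},\qquad \Xscr_0=\{f\in\Xscr:\Pcal(f)=0\}.
\]
Integration from a base point $x_0\in M$ gives homeomorphisms
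\begin{equation}\label{eq:id}
 \Mgot(M,\R^n)\cong\Xscr_\R\times\R^n,\quad \Re\Ngot(M,\C^n)\cong\Xscr_0\times\R^n,\quad \Ngot(M,\C^n)\cong\Xscr_0\times\C^n.
\end{equation}
We pass freely between $u$ and $f=2\partial u/\theta$. When $f$ is deformed, $u(x_0)$ is kept fixed.

A compact set $S\subset M$ is \emph{Runge} if $M\setminus S$ has no relatively compact component. A finite subcomplex of $M$ is Runge if its first homology injects into that of $M$. By the Mergelyan--Bishop theorem \cite{B}, a continuous function on a Runge set $S$ that is holomorphic in the interior of $S$ is a uniform limit of functions in $\Oscr(M)$.

A \emph{Runge domain} is a connected, smoothly bounded Runge set $K$ with $x_0\in\mathring K$. It deformation retracts onto a finite graph, a \emph{spine}, which can be chosen to contain any given finite subset of $bK$. If $K\subset\mathring L$ are Runge domains, there are finitely many disjoint arcs in $\mathring L$, attached transversely to $K$ at both ends, such that the complement in $L$ of $K$ and the arcs is a collar of $bL$. We call them \emph{handle arcs}. In particular, $H_1(K;\Z)$ is a direct summand of $H_1(M;\Z)$.

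An \emph{exhaustion} is a sequence of Runge domains $K_j\subset\mathring K_{j+1}$, $j\ge0$, with union $M$. Given one, the compact-open topology is defined by the metric $\tn{f-g}$, where
\[
 \tn g=\sum_j2^{-j}\frac{\|g\|_{K_j}}{1+\|g\|_{K_j}}.
\]
If continuous families of maps $f^j\colon M\to\Agot_*$ satisfy
\begin{equation}\label{eq:conv}
 \|f^{j+1}-f^j\|_{K_j}<2^{-j-2}\min\Big\{1,\min_{K_j}|f^j|\Big\},
\end{equation}
then they converge on compact sets, uniformly in the parameter, to a continuous family of maps into $\Agot_*$.

From now on $P$ is a metrizable space, families indexed by $p\in P$ are continuous, and $\epsilon(p)$ denotes a positive continuous function. Use of the next lemma is referred to as \emph{selection}.

\begin{lemma}\label{lem:sel}
Let $C_p$, $p\in P$, be convex subsets of a topological vector space. Assume that each point of $P$ has a neighborhood $U$ with $\bigcap_{p\in U}C_p\ne\varnothing$. Then there is a continuous family $w_p\in C_p$. If $0\in C_p$ for all $p$ near a closed set $Q$, we may take $w_p=0$ for $p\in Q$.
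\end{lemma}

\begin{proof}
Combine the locally constant choices by a locally finite partition of unity. Use the value $0$ near points of $Q$, and neighborhoods disjoint from $Q$ at other points.
\end{proof}

In particular, a number that must be sufficiently small or large can be chosen continuously in $p$ if it can be chosen locally uniformly. For example, if all $f_p$ are nonflat, or full, then so is every map that is $\epsilon(p)$-close to $f_p$ on a given disc, for a suitable $\epsilon(p)$.

\section{An h-principle for periods with a fixed component}\label{sec:periods}

In this section we fix a vector $\xi\in\C^n$, possibly zero, and a real linear surjection $\pi\colon\C^n\to E$. Let $\hgot=\{X\in\so:X\xi=0\}$. For $X\in\hgot$, the matrix $e^X$ preserves $\Agot_*$ and the function $z\mapsto\xi\cdot z$. Put
\[
 V_f=\mathrm{span}_\C\{Xf(x):X\in\hgot,\ x\in M\}\subset\xi^\perp,
\]
and call $f\in\Xscr$ \emph{regular} if $\pi(V_f)=E$. By the identity principle, $x$ may be restricted to any arc or disc. Hence regularity, like fullness, survives close approximation on a disc.

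\begin{lemma}\label{lem:reg}
A map $f\in\Xscr$ is regular in each of the following cases.
\begin{itemize}
\item[(R)] $\xi=0$ and $\pi=\Re\colon\C^n\to\R^n$.
\item[(L)] $\xi=0$ and $\pi(z)=\eta\cdot z\in\C$, where $\eta\cdot f\not\equiv0$.
\item[(F)] $\pi$ is a complex linear projection onto $\xi^\perp$, $f$ is nonflat, and one of the conditions $\xi=0$, $\xi\cdot\xi\ne0$, $\xi\cdot f\not\equiv0$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
If $\xi=0$, then $V_f\supset f(x)^\perp\ni f(x)$ for every $x$, which gives (L). A real vector orthogonal to $\Re(f(x)^\perp)$ is orthogonal to $f(x)^\perp$. It is thus a multiple of $f(x)$, so it is both real and null, hence zero. This gives (R).

For (F), suppose that $V_f\ne\xi^\perp$. Choose $\lambda\notin\C\xi$ orthogonal to $V_f$, and $a\in\xi^\perp$ with $a\cdot\lambda=1$. For all $b\in\xi^\perp$ we have $a\wedge b\in\hgot$, so $b\cdot(f-(a\cdot f)\lambda)=0$. Therefore $f(M)\subset\C\lambda+\C\xi$. This space is a line, or a plane on which the bilinear form is not identically zero. It contains at most two null lines, so $f$ is flat, a contradiction.
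\end{proof}

Note that (R) applies to flat maps: they are critical only for the \emph{complex} period map.

We also fix a closed discrete set $\Lambda\subset M$ and an integer $m\ge0$. Let $\Ical$ be the space of holomorphic maps $M\to\hgot$ with zero $m$-jet at every point of $\Lambda$. A continuous $\hgot$-valued map on a Runge set, holomorphic in the interior and zero near $\Lambda$, is a uniform limit of elements of $\Ical$. Indeed, divide by a function with zeros of order $m+1$ precisely on $\Lambda$, approximate, and multiply back.

Let $\Bcal$ be the complex span of the matrices $e^X-I$, $X\in\hgot$. It contains $X$ and $X^2$ for every $X\in\hgot$. Moreover,
\begin{equation}\label{eq:hull}
 \text{the convex hull of }\{e^X:X\in\hgot\}\text{ is }I+\Bcal.
\end{equation}
Otherwise $\Re\lambda(e^X-I)$ would be bounded above on $\hgot$ for some nonzero complex linear functional $\lambda$ on $\Bcal$, and Liouville's theorem would give $\lambda=0$.

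A \emph{configuration} consists of a finite graph $G\subset M$ with smooth edges $\gamma_1,\dots,\gamma_l$, the union $\Gamma$ of some of its open edges, and compact sets $K_p\subset M\setminus\Gamma$, $p\in P$. We require that $G$ and all $G\cup K_p$ be Runge, that the $K_p$ contain a fixed disc about $x_0$, and that $\{p:K_p\subset W\}$ be open for every open $W\subset M$. For bounded measurable $\omega\colon G\to\C^n$, put
\[
 \Pi(\omega)=\Big(\pi\int_{\gamma_i}\omega\theta\Big)_{i=1}^l\in E^l,\qquad [\omega]=\sup_\alpha\Big|\int_\alpha\omega\theta\Big|,
\]
where $\alpha$ runs over the subarcs of edges. For a smooth matrix function $\Phi$, integration by parts gives
\begin{equation}\label{eq:parts}
 [\Phi\omega]\le \mathrm{const}\cdot\|\Phi\|_{\Cscr^1(G)}[\omega].
\end{equation}

\begin{lemma}\label{lem:CI}
Given a configuration, let $f_p\in\Xscr$ be a family of regular maps. Let $B_p\colon\Gamma\to\Bcal$ be continuous maps with compact support, depending continuously on $p$ in the supremum norm. Extend $B_p$ by zero and put $g_p=(I+B_p)f_p$ on $G$. Then for every $\epsilon(p)$ there is a family $\tilde f_p\in\Xscr$ such that
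\begin{itemize}
\item[(i)] $\|\tilde f_p-f_p\|_{K_p}<\epsilon(p)$ and $[\tilde f_p-g_p]<\epsilon(p)$;
\item[(ii)] $\Pi(\tilde f_p)=\Pi(g_p)$;
\item[(iii)] $\tilde f_p=f_p$ whenever $B_p=0$;
\item[(iv)] $\xi\cdot\tilde f_p=\xi\cdot f_p$, and $\tilde f_p$ has the same $m$-jets as $f_p$ on $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a spray.} Fix $p$. Each open edge contains an arc that misses $\Lambda$ and on which $g_p=f_p$. As $Z$ ranges over the continuous $\hgot$-valued maps supported in this arc, $\int Zf_p\theta$ ranges over $V_{f_p}$. By regularity and approximation on $G$, the map $\Ical\ni Z\mapsto\Pi(Zg_p)\in E^l$ is onto. Selection gives a family of real linear maps $Z_p\colon E^l\to\Ical$ such that $\zeta\mapsto\Pi(Z_p(\zeta)g_p)$ is within $1/4$ of the identity in operator norm.

By \eqref{eq:parts} there is a continuous $r(p)>0$ with the following properties. If $|\zeta|\le r(p)$, $[\omega-g_p]\le r(p)$, and $h\in\Ical$ satisfies $\|h\|_{K_p}\le r(p)$, then the $\zeta$-derivative of $\Pi(e^{Z_p(\zeta)}\omega)$ is within $1/2$ of the identity, and
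\[
 [e^{Z_p(\zeta)}\omega-g_p]<\epsilon(p),\qquad \|e^{Z_p(\zeta)}e^hf_p-f_p\|_{K_p}<\epsilon(p).
\]
Choose a continuous $\delta(p)\in(0,r(p))$ so that $[\omega-g_p]<\delta(p)$ implies $|\Pi(\omega-g_p)|<r(p)/2$. For such $\omega$, the contraction principle gives a unique solution $\zeta=\zeta(p,\omega)$ of
\[
 \Pi(e^{Z_p(\zeta)}\omega)=\Pi(g_p),\qquad|\zeta|\le r(p).
\]
It is continuous in $(p,\omega)$ and vanishes when $\omega=g_p$. It now suffices to find a family $h_p\in\Ical$ with
\begin{equation}\label{eq:h}
 \|h_p\|_{K_p}<r(p),\qquad[e^{h_p}f_p-g_p]<\delta(p),\qquad h_p=0\ \text{ if }B_p=0,
\end{equation}
for then $\tilde f_p=e^{Z_p(\zeta)}e^{h_p}f_p$, with $\zeta=\zeta(p,e^{h_p}f_p)$, satisfies (i)--(iv).

\emph{Step 2: convex integration.} Take a locally finite linear triangulation of $\Bcal$ with $0$ as a vertex. Apply \eqref{eq:hull} at each vertex, using $I=e^0$ at the origin, and interpolate linearly. This gives a locally finite partition of unity $(w_i)_{i\ge0}$ on $\Bcal$ and elements $X_i\in\hgot$ with
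\[
 I+B=\sum_iw_i(B)e^{X_i}\quad(B\in\Bcal),\qquad X_0=0,\quad w_0(0)=1.
\]
Parameterize each edge by $[0,1]$. For real $N\ge1$, define a step function $y_{p,N}\colon G\to\hgot$ as follows. For $0\le j\le N$, divide $[j/N,(j+1)/N)$ into consecutive intervals of lengths $w_i(B_p(j/N))/N$, assign the value $X_i$ to the $i$-th one, and restrict to $[0,1]$.

This function depends continuously on $(p,N)$ in $L^1(G)$. It is bounded independently of $N$, locally uniformly in $p$. It vanishes almost everywhere off $\Gamma$, and everywhere if $B_p=0$. The mean of $\exp y_{p,N}$ over $[j/N,(j+1)/N)$ is $I+B_p(j/N)$ whenever this interval lies in $[0,1]$. By uniform continuity, for each $p_0$ the quantity $[e^{y_{p,N}}f_p-g_p]$ tends to $0$ as $(p,N)\to(p_0,\infty)$. Select $N(p)$ so that $y_p=y_{p,N(p)}$ satisfies $[e^{y_p}f_p-g_p]<\delta(p)/2$.

\emph{Step 3: approximation.} Select $R(p)>\sup|y_p|$, and then $\eta(p)>0$ so small that every element $h$ of the convex set
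\[
 C_p=\{h\in\Ical:\|h\|_{K_p}<r(p),\ \|h\|_G<R(p),\ \|h-y_p\|_{L^1(G)}<\eta(p)\}
\]
satisfies $[(e^h-e^{y_p})f_p]<\delta(p)/2$. To see that $C_p$ is nonempty, approximate $y_p$ in $L^1$ by a continuous map with the same bound and with compact support in $\Gamma\setminus\Lambda$. Extend it by zero to the Runge set $G\cup K_p$ and approximate uniformly by elements of $\Ical$. For fixed $h$, the condition $h\in C_p$ is open in $p$, and $0\in C_p$ if $B_p=0$. Selection gives \eqref{eq:h}.
\end{proof}

\begin{theorem}\label{th:periods}
Let $K$ be a Runge domain and $f_p\in\Xscr$ a family of regular maps. Let $c_p\in\mathrm{Hom}(H_1(M;\Z),E)$ be a family with $c_p=\pi\Pcal(f_p)$ on $H_1(K;\Z)$. For every $\epsilon(p)$ there is a family $\tilde f_p\in\Xscr$ such that
\begin{itemize}
\item[(1)] $\pi\Pcal(\tilde f_p)=c_p$;
\item[(2)] $\|\tilde f_p-f_p\|_K<\epsilon(p)$;
\item[(3)] $\tilde f_p=f_p$ whenever $c_p=\pi\Pcal(f_p)$;
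\item[(4)] $\xi\cdot\tilde f_p=\xi\cdot f_p$, and $\tilde f_p$ has the same $m$-jets as $f_p$ on $\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
Decrease $\epsilon(p)$ so that (2) implies regularity. Take an exhaustion with $K_0=K$, and put $f_p^0=f_p$. Assume that $f_p^j$ is regular and that $\pi\Pcal(f_p^j)=c_p$ on $H_1(K_j;\Z)$. Let $\gamma_1,\dots,\gamma_r$ be handle arcs for $K_j\subset K_{j+1}$, let $\Gamma$ be the union of their interiors, and let $G$ be their union with a spine of $K_j$ that contains their endpoints. Close $\gamma_i$ inside the spine to a loop $C_i$.

As in Step 1 above, $B\mapsto(\pi\int_{\gamma_i}Bf_p^j\theta)_i$ maps the compactly supported continuous maps $\Gamma\to\hgot$ onto $E^r$. Selection gives a family of approximate right inverses, and hence a family of exact ones. Apply these to the vectors $(c_p(C_i)-\pi\int_{C_i}f_p^j\theta)_i$ to obtain $B_p$. Lemma \ref{lem:CI}, with $K_p=K_j$, yields $f_p^{j+1}$ with $\pi\Pcal(f_p^{j+1})=c_p$ on $H_1(K_{j+1};\Z)$. We make the error on $K_j$ less than $2^{-j-2}\epsilon(p)$ and small enough for \eqref{eq:conv}. The limit of the $f_p^j$ satisfies (1)--(4).
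\end{proof}

If $K$ is a disc, the hypothesis on $c_p$ is vacuous. We use this case whenever $K$ is not mentioned.

\section{Parametric h-principle for proper immersions}

\begin{theorem}\label{th:proper}
Let $u_p\in\Mgot(M,\R^n)$ be a family of full immersions. For every $\epsilon(p)$ there is a family of full immersions $\tilde u_p\in\Mgot(M,\R^n)$ such that $\tn{\tilde u_p-u_p}<\epsilon(p)$, $\Flux(\tilde u_p)=\Flux(u_p)$, and $\max\{\tilde u_{p,1},\tilde u_{p,2}\}$ tends to $+\infty$ at infinity in $M$. In particular, each $\tilde u_p$ is proper.
\end{theorem}

Since $\epsilon(p)$ may tend to zero, the set of approximation may grow with $p$. This will give homotopy density. The proof adapts the construction of \cite{ALo}. As in \cite{AF26}, we use divisions of the boundary that do not depend on the parameter. The first lemma changes one coordinate while another is kept exactly fixed.

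\begin{lemma}\label{lem:move}
Consider a configuration and a Runge domain $L$ such that the inclusions $G\subset G\cup K_p\subset L$ are homotopy equivalences. Assume that the points of $K_p$ can be joined to $G$ by paths in $K_p$ of uniformly bounded length. Let $\psi\colon G\to\R$ be continuous, smooth on the edges, and constant on the edges outside $\Gamma$. Assume that it extends continuously to each $G\cup K_p$ so as to be locally constant on $K_p$ and zero at $x_0$.

Let $\{i,k\}=\{1,2\}$ and let $T\colon P\to\R$ be continuous. For every family of full immersions $u_p$ and every $\epsilon(p)$, there is a family of full immersions $\tilde u_p$ with the same fluxes such that $\tilde u_{p,i}=u_{p,i}$, $\tilde u_p=u_p$ when $T(p)=0$, $\|\tilde f_p-f_p\|_{K_p}<\epsilon(p)$, and
\[
 |\tilde u_p-u_p-T(p)\psi\,\e_k|<\epsilon(p)\quad\text{on }G\cup K_p.
\]
\end{lemma}

\begin{proof}
Use case (F) with $\xi=\e_i$, and let $X=\e_k\wedge\e_3\in\hgot$. Then
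\[
 (f_{p,3}X-f_{p,k}X^2)f_p=q_p\e_k,\qquad q_p=f_{p,k}^2+f_{p,3}^2,
\]
and $q_p\not\equiv0$ by fullness. On each edge $\gamma$ of $\Gamma$, the forms $bq_p\theta$, with $b$ continuous and compactly supported in the open edge, are therefore dense in $L^1$. Select a family $b_p'$ with $\int_\gamma b_p'q_p\theta=1$, and then a family $b_p$ with $b_pq_p\theta$ close to $d\psi$ in $L^1(\gamma)$. After adding a small multiple of $b'_p$ to $b_p$, we also have $\int_\gamma b_pq_p\theta=\int_\gamma d\psi$.

Apply Lemma \ref{lem:CI} with $B_p=T(p)b_p(f_{p,3}X-f_{p,k}X^2)$. By (ii) and (iv), the integral of $f_p\theta$ over each edge changes by exactly $T(p)\e_k\int_\gamma d\psi$. So the periods on $G$, and hence on $L$, do not change. Theorem \ref{th:periods} restores the remaining periods, with approximation on $L$ and with the $i$-th component fixed. Every point of $G\cup K_p$ is reached from $x_0$ along two paths of bounded length in $K_p$ and a bounded number of subarcs of edges. Integrating along these and using (i), we obtain the stated estimate if all approximations are close enough.
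\end{proof}

A \emph{marking} of a Runge domain $K$ is a division of $bK$ into finitely many closed arcs $\alpha$, each with a label $i(\alpha)\in\{1,2\}$. Put $\mu_K(u)=\min_\alpha\min_{x\in\alpha}u_{i(\alpha)}(x)$.

\begin{lemma}\label{lem:push}
Let $K\subset\mathring L$ be Runge domains, with $K$ marked. There is a marking of $L$ with the following property. Let $u_p$ be a family of full immersions, $a\in\R$, and $\chi\colon P\to[0,1]$ continuous. For every $\epsilon(p)$ there is a family of full immersions $\tilde u_p$ with the same fluxes such that $\tilde u_p$ and $\tilde f_p$ are $\epsilon(p)$-close to $u_p$ and $f_p$ on $K$, $\tilde u_p=u_p$ when $\chi(p)=0$, and, when $\chi(p)=1$,
\[
 \mu_L(\tilde u_p)>a,\qquad\max\{\tilde u_{p,1},\tilde u_{p,2}\}>\mu_K(u_p)-1\quad\text{on }L\setminus\mathring K.
\]
\end{lemma}

\begin{proof}
Choose handle arcs whose endpoints are not division points of $bK$. Cut the remaining collar of $bL$ into rectangles $R_1,\dots,R_N$ by disjoint cross-cuts, which run transversely from $bK$ or a handle arc to $bL$. Use enough cross-cuts, including one from each division point, so that each $R_\nu$ is an embedded closed disc and $R_\nu\cap K$ lies in one arc of the marking. Let $i(\nu)$ be the label of that arc; take $i(\nu)=1$ if $R_\nu\cap K$ is empty.

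Identify $R_\nu$, piecewise smoothly, with $[-1,1]\times[-1,0]$, the top side lying in $bL$. Let $\sigma_\nu$ be the union of the other three sides. Divide the top side into its middle half $\beta_\nu$, labelled $3-i(\nu)$, and two \emph{outer arcs}, labelled $i(\nu)$. This is the marking of $L$. Let $G_1$ be the union of the handle arcs, the cross-cuts, and a spine of $K$ containing their endpoints on $bK$. Let $G_0$ be $G_1$ together with all outer arcs. Both graphs are deformation retracts of $L$.

Write $\mu_p=\mu_K(u_p)$ for the original family. We modify the family finitely many times by Lemma \ref{lem:move}, always with $T(p)=\chi(p)T'(p)$ for a large continuous $T'$, and denote the current family by $v_p$. The inequalities below are asserted on the closed set $\{\chi=1\}$.

First take $G=G_0$, $K_p=K$, and let $\Gamma$ consist of the open edges outside $K$. Let $\psi$ be zero on $K$ and positive on $G_0\setminus K$. Apply the lemma with $k=1$ and then with $k=2$. We have $u_{p,i(\nu)}\ge\mu_p$ on $\sigma_\nu\cap K$, so for large $T'$ and small errors we get
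\begin{equation}\label{eq:sides}
 v_{p,i(\nu)}>\mu_p-1\ \text{ on }\sigma_\nu,\qquad v_{p,i(\nu)}>a\ \text{ on the outer arcs of }R_\nu
\end{equation}
for all $\nu$.

Now treat $R_1,\dots,R_N$ in turn. At step $\nu$ put $i=i(\nu)$ and $k=3-i$. By \eqref{eq:sides} we can select $\varrho(p)\in(1/2,1)$ such that $v_{p,i}>\mu_p-1$ on the closure of $R_\nu\setminus D_p$, where $D_p=\varrho(p)R_\nu$. Note that $D_p$ contains $\beta_\nu$ and is disjoint from the compact set $L_\nu=(L\setminus R_\nu)\cup\sigma_\nu$. Let $\Gamma$ be an open arc just outside $L$, parallel to the top side of $R_\nu$, joining the corner $(1,0)$ to the point $(0,0)$. Put
\[
 G=G_1\cup\overline\Gamma,\qquad K_p=L_\nu\cup D_p,\qquad\psi=0\text{ on }L_\nu,\qquad\psi=1\text{ on }D_p.
\]
The set $G\cup K_p$ deformation retracts onto $G_1$, so Lemma \ref{lem:move} applies with a slightly enlarged $L$. For large $T'$ it makes $v_{p,k}>\max\{a,\mu_p\}$ on $D_p$, and it leaves $v_{p,i}$ unchanged. Hence $\max\{v_{p,1},v_{p,2}\}>\mu_p-1$ on $R_\nu$ and $v_{p,k}>a$ on $\beta_\nu$. Each inequality obtained earlier is strict and concerns either $v_{p,i}$ or a compact subset of $L_\nu$, so it persists if the error is small. After step $N$, the family $\tilde u_p=v_p$ is as required.
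\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proper}]
Take an exhaustion, mark $K_0$ arbitrarily, and mark the other $K_j$ successively by Lemma \ref{lem:push}. We use the parameter space $P\times[0,1]$, starting from $u^0_{p,s}=u_p$. Obtain $u^j$ from $u^{j-1}$ by applying the lemma to $K_{j-1}\subset K_j$ with $a=j$ and $\chi=\min\{1,js\}$. Make the error on $K_{j-1}$ less than $2^{-j}$, and so small that \eqref{eq:conv} holds and the limit is full.

The limit $u_{p,s}$ is a continuous family with $u_{p,0}=u_p$ and $\Flux(u_{p,s})=\Flux(u_p)$. If $js\ge1$, then $\mu_{K_j}(u^j_{p,s})>j$. The larger of the first two components of $u^{j+1}_{p,s}$ then exceeds $j-1$ on $K_{j+1}\setminus K_j$, and that of $u_{p,s}$ exceeds $j-2$ there. It remains to select $s(p)>0$ so small that $\tilde u_p=u_{p,s(p)}$ satisfies $\tn{\tilde u_p-u_p}<\epsilon(p)$.
\end{proof}

\section{Parametric h-principle for the inclusion $\Re\Ngot(M,\C^n)\hookrightarrow\Mgot(M,\R^n)$}

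For a Runge domain $K$, let $\Mgot^K\subset\Mgot(M,\R^n)$ be the subspace of immersions whose flux vanishes on $H_1(K;\Z)$. The next result is stated for the whole space $\Mgot^K$, so it applies to families over arbitrary topological spaces.

\begin{theorem}\label{th:PHP}
For every Runge domain $K$ and every number $\epsilon>0$, there is a homotopy $H_t\colon\Mgot^K\to\Mgot(M,\R^n)$, $t\in[0,1]$, such that
\begin{itemize}
\item[(1)] $H_t(u)=u$ if $t=0$ or $\Flux(u)=0$;
\item[(2)] $|H_t(u)-u|<\epsilon$ on $K$;
\item[(3)] $\Flux(H_1(u))=0$;
\item[(4)] $H_t(u)$ is full and proper if $t>0$ and $\Flux(u)\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $K$ to be a disc, so that $\Mgot^K=\Mgot(M,\R^n)$.
\end{proof}

To prove Theorem \ref{th:PHP}, we first make maps full in a way that later deformations cannot undo. Call $f\in\Xscr$ \emph{$\Lambda$-full} if, at some point of $\Lambda$, its derivatives of orders $0,\dots,m$ span $\C^n$. This implies fullness. It is preserved by linear automorphisms of $\C^n$ and by Theorem \ref{th:periods}.

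\begin{lemma}\label{lem:full}
There are a closed discrete set $\Lambda\ni x_0$, an integer $m$, and a homotopy $A_s\colon\Xscr\to\Xscr$ such that $A_0=\mathrm{id}$ and $A_sf$ is $\Lambda$-full for all $f$ and all $s>0$.
\end{lemma}

\begin{proof}
Since $SO(n,\C)$ acts irreducibly on $\C^n$, it spans the algebra of all $n\times n$ matrices by Burnside's theorem. By the identity principle, so does $\exp\so$. Polynomial interpolation in $\so$ therefore gives an entire map $\Psi\colon\C\to SO(n,\C)$ with $\Psi(0)=I$ whose values span this algebra. Choose $m$ so that $\Psi(0),\dots,\Psi^{(m)}(0)$ span it.

Take an exhaustion and distinct points $x_j\notin K_j$, $j\ge1$, with local coordinates $\zeta_j$ centered at them. Put $\Lambda=\{x_0,x_1,\dots\}$. The $k$-th derivative of $\Psi(T\zeta_j)f$ at $x_j$ is
\[
 T^k\big(\Psi^{(k)}(0)f(x_j)+O(1/T)\big).
\]
As $f(x_j)\ne0$, we can select $T_j(f)$ so large that these vectors, for $0\le k\le m$, span $\C^n$. Runge's theorem with interpolation and selection give functions $\psi_{j,f}\in\Oscr(M)$, continuous in $f$, with $|\psi_{j,f}|<2^{-j}$ on $K_j$, with $m$-jet $T_j(f)\zeta_j$ at $x_j$, and with zero $m$-jets at the other points of $\Lambda$. Put
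\[
 A_sf=\Psi\Big(\sum_{j\ge1}\min\{1,js\}\,\psi_{j,f}\Big)f.
\]
The series converges on compact sets, uniformly in $(f,s)$. If $js\ge1$, the derivatives of $A_sf$ of order at most $m$ at $x_j$ span $\C^n$.
\end{proof}

We keep this choice of $\Lambda$ and $m$. Let $\Xscr_K$ be the set of $f\in\Xscr$ with $\Pcal(f)=0$ on $H_1(K;\Z)$. The following proposition is the step at which flat maps are handled.

\begin{proposition}\label{prop:SDR}
Each of $\Xscr_\R$, $\Xscr_0$ and $\Xscr_K$ is a strong deformation retract of $\Xscr$, by a deformation that preserves $\Lambda$-fullness.
\end{proposition}

\begin{proof}
For $\Xscr_\R$, apply Theorem \ref{th:periods} in case (R), with $P=\Xscr\times[0,1]$ and $c_{f,t}=(1-t)\Re\Pcal(f)$.

We treat the other two spaces together. Let $\Pcal'=\Pcal$ in the case of $\Xscr_0$. In the case of $\Xscr_K$, let $\Pcal'(f)$ be $\Pcal(f)$ precomposed with a fixed projection of $H_1(M;\Z)$ onto $H_1(K;\Z)$. We must retract $\Xscr$ onto $\mathscr Y=\{\Pcal'=0\}$. Fix $\eta\in\Agot_*$ and put
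\[
 U=\{f\in\Xscr:\eta\cdot f(x_0)\ne0\},\qquad U'=\{f\in U:\eta\cdot\Pcal'(f)=0\}.
\]
We first retract $U$ onto $U\cap\mathscr Y$ without changing $f(x_0)$.

\emph{Step 1: the periods of $\eta\cdot f$.} Theorem \ref{th:periods} in case (L), with $c_{f,t}=\eta\cdot(\Pcal(f)-t\Pcal'(f))$, gives a strong deformation retraction of $U$ onto $U'$. It preserves $m$-jets on $\Lambda$. Note that the flat maps in $U'$ belong to $\mathscr Y$, since each of them is a constant vector times $\eta\cdot f$.

\emph{Step 2: the other periods.} Apply Theorem \ref{th:periods} in case (F), with $\xi=\eta$, to the nonflat maps $f\in U'$. Since $\Pcal'(f)$ has values in $\eta^\perp$, we obtain nonflat maps $f_t$, continuous in $(f,t)$, with the same $m$-jets on $\Lambda$ as $f$, such that
\[
 \eta\cdot f_t=\eta\cdot f,\qquad\Pcal(f_t)=\Pcal(f)-t\Pcal'(f),
\]
and $f_t=f$ if $t=0$ or $f\in\mathscr Y$. In particular $f_1\in\mathscr Y$. As $f$ approaches a flat map, however, $f_t$ may diverge.

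\emph{Step 3: rescaling.} For $f\in U$, let $v=f(x_0)/(\eta\cdot f(x_0))$. Then $v\cdot v=\eta\cdot\eta=0$ and $v\cdot\eta=1$, so
\[
 \C^n=\C v\oplus\{v,\eta\}^\perp\oplus\C\eta.
\]
Write $z=z'+z''+z'''$ accordingly, with $z'=(\eta\cdot z)v$. For $0<\tau\le1$ put
\[
 T_\tau z=z'+\tau z''+\tau^2z'''.
\]
Since $z\cdot z=2z'\cdot z'''+z''\cdot z''$, we have $T_\tau z\cdot T_\tau z=\tau^2z\cdot z$. Thus $T_\tau$ is a linear automorphism that preserves $\Agot_*$ and fixes $f(x_0)$. (Up to a dilation, it is a L\'opez--Ros transformation \cite{LR}.) Being linear, it preserves the condition $\Pcal'=0$.

The function $\nu(f)=\tn{f''}+\tn{f'''}$, where the primes denote the components just defined, is continuous on $U$ and vanishes exactly at the flat maps. For nonflat $f\in U'$, the maps $f$ and $f_t$ determine the same $v$, and $\nu(T_\tau f_t)$ increases strictly and continuously from $0$ to $\nu(f_t)$ as $\tau$ goes from $0$ to $1$. Hence there is a unique $\tau=\tau(f,t)\in(0,1]$ with
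\[
 \nu(T_\tau f_t)=\min\{\nu(f),\nu(f_t)\}.
\]
It is continuous in $(f,t)$, and it equals $1$ if $f_t=f$. Define $R_tf=T_{\tau(f,t)}f_t$ for nonflat $f\in U'$, and $R_tf=f$ for flat $f\in U'$. The maps $R_tf$ and $f$ have the same component along $v$, so
\[
 \tn{R_tf-f}\le\nu(R_tf)+\nu(f)\le2\nu(f).
\]
Therefore $R_t$ is continuous at the flat maps as well. It is a strong deformation retraction of $U'$ onto $U\cap\mathscr Y$. Concatenation with Step 1 gives a strong deformation retraction $R_t^\eta$ of $U$ onto $U\cap\mathscr Y$ that preserves $f(x_0)$ and $\Lambda$-fullness.

\emph{Step 4: patching.} Take a basis $\eta_1,\dots,\eta_n$ of $\C^n$ consisting of null vectors. Choose continuous functions $\chi_k\colon\Agot_*\to[0,1]$, with support in $\{z:\eta_k\cdot z\ne0\}$, such that $\max_k\chi_k=1$. Compose the $n$ deformations
\[
 f\longmapsto R^{\eta_k}_{t\chi_k(f(x_0))}f,
\]
each extended by the identity to $\Xscr$. They all fix $\mathscr Y$ and the value $f(x_0)$. So at $t=1$ one of them takes the map into $\mathscr Y$, where it remains.
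\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PHP}]
We work with the space $X=\Xscr_\R\cap\Xscr_K$, which corresponds to $\Mgot^K$. Fix a small number $\delta>0$. Let $R_t$ be the deformation of $\Xscr$ onto $\Xscr_0$, and $r_K$ the retraction onto $\Xscr_K$, from Proposition \ref{prop:SDR}. Put $s(f)=\min\{1,\mathrm{dist}(f,\Xscr_0)\}$ and
\[
 J_tf=r_KR_tA_{ts(f)}f\in\Xscr_K,\qquad f\in X.
\]
Then $J_tf=f$ if $ts(f)=0$, the map $J_tf$ is $\Lambda$-full otherwise, and $J_1f\in\Xscr_0$. By continuity and selection, there is a continuous $\chi\colon X\to(0,1]$, equal to $1$ near $\Xscr_0$, such that $\|J_tf-f\|_K<\delta$ for $t\le\chi(f)$.

Follow $J_{t\chi(f)}f$ from $f$ to $g=J_{\chi(f)}f$. For $f\notin\Xscr_0$, the map $g$ is full and lies in $\Xscr_K$. Theorem \ref{th:periods} in case (F), with $\xi=0$ and periods $(1-t)\Pcal(g)$, deforms $g$ inside $\Xscr_K$ to a map in $\Xscr_0$, moving it by less than $\delta$ on $K$. This deformation is constant for $f$ near $\Xscr_0$, because there $g\in\Xscr_0$. So it extends continuously to all $f\in X$.

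Next, Theorem \ref{th:periods} in case (R), with $P=\Xscr_K$ and $c=0$, gives a map $\Xscr_K\to\Xscr_\R$ that fixes $X$ and moves maps by less than $\delta$ on $K$. Compose the concatenation of the two deformations with this map, and integrate. For small $\delta$ we get a homotopy satisfying (1), (3), and (2) with $\epsilon/2$. Its members are full when $ts(f)>0$, since $\Lambda$-fullness has been preserved throughout.

Finally, apply Theorem \ref{th:proper} on the parameter set $\{ts(f)>0\}$, with error less than $\delta\,ts(f)$. The new homotopy extends continuously by $H_t(u)=u$ where $ts(f)=0$, and it satisfies (1)--(4) if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}]
Let $r$ be the retraction of $\Xscr$ onto $\Xscr_\R$, or onto $\Xscr_0$, from Proposition \ref{prop:SDR}. The homotopy $rA_s$ on that subspace starts at the identity and consists of full maps for $s>0$. Integrate, and apply Theorem \ref{th:proper} for $s>0$ with error less than $s$. The flux is unchanged in this step, so the theorem follows for $\Mgot(M,\R^n)$ and $\Re\Ngot(M,\C^n)$. It follows for $\Ngot(M,\C^n)$ by \eqref{eq:id}, since a null curve with proper real part is proper.
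\end{proof}

For nonflat families, the flux can be prescribed as well.

\begin{theorem}\label{th:flux}
Let $Q\subset P$ be closed and $K$ a Runge domain. Let $u_p\in\Mgot_*(M,\R^n)$ and $\phi_p\in H^1(M;\R^n)$ be families such that $\phi_p=\Flux(u_p)$ on $H_1(K;\Z)$ for all $p$, and on $H_1(M;\Z)$ for $p\in Q$. For every $\epsilon(p)$ there is a family $\tilde u_p\in\Mgot_*(M,\R^n)$ such that $\Flux(\tilde u_p)=\phi_p$, $|\tilde u_p-u_p|<\epsilon(p)$ on $K$, $\tilde u_p=u_p$ for $p\in Q$, and $\tilde u_p$ is full and proper for $p\notin Q$.
\end{theorem}

\begin{proof}
Theorem \ref{th:periods} in case (F), with $\xi=0$, gives a nonflat family $g_p$ with all the properties except the last. Apply it again to the family $A_sg_p$ to restore the periods of $g_p$. We obtain $g_{p,s}$ with $g_{p,0}=g_p$ and $g_{p,s}$ full for $s>0$. Take a small continuous $s=s(p)\ge0$ that vanishes exactly on $Q$. Then apply Theorem \ref{th:proper} over $P\setminus Q$, with error less than $s(p)$.
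\end{proof}

Applied to $P\times[0,1]$, this is the analogue of \cite[Theorem 1.1]{AL} with properness in place of completeness and with $P$ not necessarily compact. With the parameter space $(\Mgot^K\cap\Mgot_*(M,\R^n))\times[0,1]$ and $\phi_{u,t}=(1-t)\Flux(u)$, it recovers \cite[Theorem 4.1]{FL}.

\section{The strong Oka principle for sources of arbitrary topological type}

L\'arusson \cite[Theorem 1]{L} proved that if $D$ is an open Riemann surface of finite topological type and $Y$ is an Oka manifold, then $\Oscr(D,Y)$ is a strong deformation retract of $\Cscr(D,Y)$. This applies to the homogeneous manifold $Y=\Agot_*$. For this target we remove the finiteness assumption.

\begin{theorem}\label{th:Oka}
For every $M$, the space $\Oscr(M,\Agot_*)$ is a strong deformation retract of $\Cscr(M,\Agot_*)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:type}]
Combine \eqref{eq:id}, Proposition \ref{prop:SDR} and Theorem \ref{th:Oka}.
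\end{proof}

The proof of Theorem \ref{th:Oka} needs the following lemma.

\begin{lemma}\label{lem:Runge}
Let $D$ be an open neighborhood of a Runge domain $K$, and let $g_p^t\in\Oscr(D,\Agot_*)$, $(p,t)\in P\times[0,1]$, be a family. For every $\epsilon(p)$ there is a family $\Phi_p^t\in\Oscr(M,SO(n,\C))$ with $\|\Phi_p^tg_p^t-g_p^0\|_K<\epsilon(p)$, such that $\Phi_p^t=I$ if $t=0$ or if the path $t\mapsto g_p^t$ is constant.
\end{lemma}

\begin{proof}
The components of a map $g\in\Oscr(D,\Agot_*)$ have no common zero, so they generate the unit ideal of $\Oscr(D)$. Select $a_g\in\Oscr(D,\C^n)$, continuous in $g$, with $\|a_g\cdot g-1\|_K<1/2$. For $\hat g\in\Oscr(D,\Agot_*)$ close to $g$ on $K$, put
\[
 X=\frac{(\hat g-g)\wedge a_g}{a_g\cdot(g+\hat g)},\qquad\ell(g,\hat g)=\log(I+X)-\log(I-X)\colon K\to\so.
\]
Since $(\hat g-g)\cdot(g+\hat g)=0$, we have $X(g+\hat g)=\hat g-g$, and hence $e^{\ell(g,\hat g)}g=\hat g$ on $K$. The map $\ell$ is defined and continuous near the diagonal, and it vanishes on the diagonal.

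Select $N(p)\ge1$ so large that $\ell(g_p^s,g_p^t)$ is defined whenever $|s-t|\le1/N(p)$. Put $t_k=\min\{t,k/N(p)\}$ and $\ell_k=\ell(g_p^{t_{k-1}},g_p^{t_k})$ for $k\ge1$. Then $\ell_k=0$ for $k\ge N(p)+1$, and $g_p^0=e^{-\ell_1}e^{-\ell_2}\cdots g_p^t$ on $K$. By Runge's theorem and selection, approximate each $\ell_k$ by a family $\tilde\ell_k\in\Oscr(M,\so)$ that vanishes for those $(p,t)$ for which $\ell_k$ does. The product $\Phi_p^t=e^{-\tilde\ell_1}e^{-\tilde\ell_2}\cdots$ is locally finite in $p$, and it has the required properties if the approximations are close enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Oka}]
Take an exhaustion, redefine $K_j=\varnothing$ for $j\le0$, and put $D_j=\mathring K_j$. Let $\rho_j^t$ be a strong deformation retraction of $\Cscr(D_j,\Agot_*)$ onto $\Oscr(D_j,\Agot_*)$. Choose a continuous $\kappa_j\colon M\to[0,1]$, supported in $D_j$ and equal to $1$ on $K_{j-1}$. For $f\in P=\Cscr(M,\Agot_*)$ put
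\[
 \hat\rho_j^{\,t}(f)(x)=\rho_j^{t\kappa_j(x)}(f|_{D_j})(x)\ \text{ for }x\in D_j,\qquad\hat\rho_j^{\,t}(f)=f\ \text{ off }D_j.
\]
This homotopy starts at the identity, fixes the maps that are holomorphic on $D_j$, and ends with maps that are holomorphic on $D_{j-1}$.

Put $f^0=f$. Assume that $f^j$ is holomorphic on $D_j$, depends continuously on $f$, and equals $f$ if $f\in\Xscr$. The path $g^t=\hat\rho_j^{\,1}\hat\rho_{j+2}^{\,t}(f^j)$ starts at $f^j$, consists of maps holomorphic on $D_{j-1}$, and ends at a map holomorphic on $D_{j+1}$. It is constant if $f\in\Xscr$. Apply Lemma \ref{lem:Runge} on $K_{j-2}\subset D_{j-1}$, taking $\Phi^t=I$ if $K_{j-2}$ is empty, and put $f^{j+t}=\Phi^tg^t$ for $t\in[0,1]$. Then $f^{j+1}$ satisfies the inductive hypothesis, and $f^{j+t}$ is as close to $f^j$ on $K_{j-2}$ as we wish.

With errors as in \eqref{eq:conv}, the maps $f^t$ converge as $t\to\infty$, uniformly on compact sets and uniformly in $f$, to a map $f^\infty\in\Xscr$. Reparameterizing $[0,\infty]$ by $[0,1]$ gives the deformation retraction.
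\end{proof}

\begin{remark}\label{rem:CW}
If $M$ has infinite topological type, then $\Mgot(M,\R^3)$ and $\Mgot_*(M,\R^3)$ have uncountably many path components, by Corollary \ref{cor:all} and \cite[Corollary 1.6]{FL}. These spaces are separable, whereas the path components of a space with the homotopy type of a CW complex are open. So they are not absolute neighborhood retracts, and Whitehead's theorem cannot be used to deduce our results from their weak versions.
\end{remark}

\end{document}
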